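\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\s}{\sigma}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\wit}{\mathit{wit}}
\newcommand{\vars}{\mathit{vars}}
\newcommand{\MM}{\mathsf{MM}}

\begin{document}

\title{Shininess, strong politeness, and loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Przybocki, Toledo and Zohar proved that every shiny theory is decidable and
strongly polite, and that some strongly polite theories are neither decidable
nor shiny. We give a simpler, self-contained proof. For the implication, a
strong witness is written down directly from the minimal model function, with
no satisfiability test. For the separation, we use a theory of one unary
function in which loops are always allowed, so that a single operation on
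models yields both smoothness and a strong witness. Small variations of this
theory also give the eight kinds of Unicorn 2.0 theories that they found.
\end{abstract}

\section{Introduction}\label{sec:intro}

Two classical ways of going beyond Nelson--Oppen combination~\cite{NO} place
the whole burden on one of the two theories. Tinelli and Zarba~\cite{TinZar}
ask that theory to be \emph{shiny}, which involves computing the sizes of its
smallest models. Ranise, Ringeissen and Zarba~\cite{RRZ}, as amended by
Jovanovi\'c and Barrett~\cite{JB}, ask it to be \emph{strongly polite}, which
involves computing a formula whose variables can name all the elements of a
model. Casal and Rasga~\cite{CR1,CR2} showed that a decidable theory meets
either both demands or neither.

In 2025, Przybocki, Toledo and Zarob's question from the companion project,
namely what happens without decidability~\cite{TZ}, was settled as follows.
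```

That draft garbled an attribution in its last sentence, so please disregard it. The complete paper follows.

```latex
\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\s}{\sigma}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\wit}{\mathit{wit}}
\newcommand{\vars}{\mathit{vars}}
\newcommand{\MM}{\mathsf{MM}}

\begin{document}

\title{Shininess, strong politeness, and loops}
\author{}
\institute{}
\maketitle

\begin{abstract}
Przybocki, Toledo and Zohar proved that every shiny theory is decidable and
strongly polite, and that some strongly polite theories are neither decidable
nor shiny. We give a simpler, self-contained proof. For the implication, a
strong witness is written down directly from the minimal model function, with
no satisfiability test. For the separation, we use a theory of one unary
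function in which loops are always allowed, so that a single operation on
models yields both smoothness and a strong witness. Small variations of this
theory also give the eight kinds of Unicorn 2.0 theories that they found.
\end{abstract}

\section{Introduction}\label{sec:intro}

Two classical ways of going beyond Nelson--Oppen combination~\cite{NO} place
the whole burden on one of the two theories. Tinelli and Zarba~\cite{TinZar}
ask that theory to be \emph{shiny}, which involves computing the sizes of its
smallest models. Ranise, Ringeissen and Zarba~\cite{RRZ}, as amended by
Jovanovi\'c and Barrett~\cite{JB}, ask it to be \emph{strongly polite}, which
involves computing a formula whose variables can name all the elements of a
model. Casal and Rasga~\cite{CR1,CR2} showed that a decidable theory meets
either both demands or neither.

In 2025, Przybocki, Toledo and Zohar determined what happens when decidability
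is dropped, answering questions from~\cite{TZ}. Their main result is the
following.

\begin{theorem}[{\cite[Sections 3 and 4]{PTZ}}]\label{thm:main}
Let $\T$ be a theory and $S$ a set of its sorts.
\begin{enumerate}
\item[(a)] If $S$ is finite and $\T$ is shiny w.r.t.\ $S$, then $\T$ is
strongly polite w.r.t.\ $S$.
\item[(b)] If $S\neq\emptyset$ and, w.r.t.\ $S$, the theory $\T$ is stably
infinite and stably finite and has a computable minimal model function, then
$\T$ is decidable. This applies in particular to shiny theories.
\end{enumerate}
On the other hand:
\begin{enumerate}
\item[(c)] Over one sort and one unary function symbol, there is a convex,
strongly polite theory that is undecidable and has no computable minimal model
function. In particular, it is not shiny.
\end{enumerate}
\end{theorem}

In this paper we prove Theorem~\ref{thm:main} from the definitions alone. There
are two simplifications, and Table~\ref{tab:compare} shows what they replace.

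The main one concerns (c). As in~\cite{PTZ}, we view a unary function as a
graph and code an undecidable set of primes by lengths of cycles. The axioms
in~\cite{PTZ} prevent such a cycle from coexisting with a cycle of length $1$
or $2$. Cutting a model down then requires a case analysis to choose the
missing edges. We forbid the coding cycles outright. Now every missing edge can
be a loop, whether the domain is being reduced or enlarged, and both halves of
strong politeness follow from this one fact.

The second concerns (a), which is obtained in~\cite{PTZ} by proving (b) and
then invoking the theorem of Casal and Rasga. The detour through decidability
is unnecessary. In a suitably written witness, any meaningless output of the
minimal model function ends up in a case that no model satisfies.

Part (b) already has a very short proof in~\cite{PTZ}, which we do not improve.
We include that argument for completeness, but (a) and (c) do not depend on it.
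The subsequent papers~\cite{POPL,TZ2} study decidable theories and quote the
decidability of shiny theories as known. We are not aware of any proof of
Theorem~\ref{thm:main} other than the original one.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|p{2.6cm}|p{5.6cm}|p{3.2cm}|}\hline
Step & In~\cite{PTZ} & Here\\\hline
(a) & Part (b), then the theorem of~\cite{CR2} &
Formula~\eqref{eq:wit}\\\hline
(b) & Two calls to the minimal model function & The same\\\hline
(c), witness & Reduction to flat literals, then four cases, two with subcases
(covering four theories) & Add loops\\\hline
(c), smoothness & Stable infiniteness and the witness, then
\cite[Theorem~2]{PTZB} & Add loops\\\hline
(c), undecidability & Failure of shininess, then the theorem of~\cite{CR2} &
Read off the axioms\\\hline
\end{tabular}
\vspace{2mm}
\caption{The two proofs of Theorem~\ref{thm:main}.}
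\label{tab:compare}
\end{table}

Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:shiny} proves
(a) and (b). Section~\ref{sec:loops} proves (c) and recovers the further
Unicorn 2.0 examples of~\cite{PTZ}. Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Many-sorted logic}

We work in many-sorted first-order logic with equality. An interpretation $\A$
gives each sort $\s$ a non-empty domain $\s^\A$, interprets the symbols, and
assigns values to the variables. The value of a term $t$ is $t^\A$, and
$X^\A=\{t^\A: t\in X\}$. We write $\vars(\varphi)$ for the set of free
variables of $\varphi$, and $\vars_\s(\varphi)$ for those of sort $\s$. The
\emph{terms of} $\varphi$ include all subterms. Empty conjunctions are true and
empty disjunctions are false.

A \emph{theory} $\T$ is the class of interpretations satisfying some set of
sentences. Once $\T$ is fixed, a \emph{model of} $\varphi$ always means a
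member of $\T$ that satisfies $\varphi$. The theory is \emph{decidable} if an
algorithm determines which quantifier-free formulas have models.

Let $V$ be a finite set of variables, partitioned into classes that each lie
within one sort. The corresponding \emph{arrangement} on $V$ is the
conjunction, over all $x,y\in V$ of the same sort, of $x=y$ if they share a
class and $x\neq y$ otherwise. Each $x\in V$ occurs in it, through $x=x$. We
write $D^\s_k$ for the arrangement that makes the fresh variables
$w^\s_1,\dots,w^\s_k$ of sort $\s$ pairwise distinct.

\subsection{Theory combination properties}

The following notions are those used in~\cite{PTZ}. They are relative to a
theory $\T$ and a set $S$ of sorts, which is the set of all sorts when left
unmentioned. The \emph{size} of $\A$ is the tuple $|\A|=(|\s^\A|)_{\s\in S}$.
Tuples are compared coordinatewise, and a tuple is \emph{finite} if all its
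entries are. From now on, $\varphi$ and $\psi$ are quantifier-free.

$\T$ is \emph{stably infinite} if every $\varphi$ that has a model has one in
which all the sorts in $S$ are infinite. It is \emph{stably finite} if, for
every model $\A$ of any $\varphi$, some model of $\varphi$ has a finite size
that is at most $|\A|$. It is \emph{smooth} if, for every model $\A$ of any
$\varphi$, each tuple of cardinals $\kappa\geq|\A|$ is the size of a model of
$\varphi$. It is \emph{convex} if a conjunction of literals that entails
$\bigvee_{i=1}^n x_i=y_i$ in $\T$, where $n\geq1$ and the variables $x_i,y_i$
have sorts in $S$, always entails one of the disjuncts.

A \emph{minimal model function} $\MM$ sends each $\varphi$ that has a model to
the set of minimal sizes of its models. Every model of $\varphi$ thus has size
at least some member of $\MM(\varphi)$. On other formulas the value is
arbitrary. It is \emph{computable} if an algorithm, halting on \emph{every}
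$\varphi$, outputs $\MM(\varphi)$ as a finite list of tuples over
$\mathbb{N}\cup\{\aleph_0\}$.\footnote{Infinite $S$ arises only in
Theorem~\ref{thm:main}(b). There, as in~\cite{PTZ}, all that is needed of the
encoding is that the least $\s$-entry can be computed for a fixed $\s\in S$.}
A smooth, stably finite theory with such a computable function is \emph{shiny}.

A \emph{strong witness} is a computable map $\wit$ on quantifier-free formulas
such that, for every $\varphi$:
\begin{description}
\item[(W1)] $\varphi$ and $\exists\overline{w}.\,\wit(\varphi)$ have the same
models, where $\overline{w}=\vars(\wit(\varphi))\setminus\vars(\varphi)$;
\item[(W2)] for every arrangement $\delta_V$ on a finite set $V$ of variables
with sorts in $S$, if $\psi=\wit(\varphi)\wedge\delta_V$ has a model, then it
has a model $\B$ with $\s^\B=\vars_\s(\psi)^\B$ for all $\s\in S$.
\end{description}
The condition on an ordinary witness is the case $V=\emptyset$. A smooth theory
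with a strong witness is \emph{strongly polite}. A theory with a strong witness
but no computable minimal model function is a \emph{Unicorn 2.0
theory}~\cite{TZ}.

\section{Shiny theories have explicit strong witnesses}\label{sec:shiny}

Our witness splits into cases according to the arrangement of the variables,
and in each case names enough distinct elements to carry a minimal model. This
plan is due to Casal and Rasga~\cite{CR1,CR2}, who applied it to decidable
theories. The point here is that we never need to know which cases are
satisfiable. Related statements that do not assume decidability appear
in~\cite{TZ}, for ordinary witnesses, and in~\cite[Section~6]{PTZ}, for strong
witnesses that need not be computable.

\begin{proof}[of Theorem~\ref{thm:main}(a)]
Smoothness is part of shininess, so only a strong witness is needed. Given
$\varphi$, let $X$ be the set of its variables with sorts in $S$, and put
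\begin{equation}\label{eq:wit}
\wit(\varphi)\;=\;\varphi\wedge\bigvee_{\delta,\,\bn}
\Bigl(\delta\wedge\bigwedge_{\s\in S}D^\s_{\bn(\s)}\Bigr),
\end{equation}
where $\delta$ ranges over all arrangements on $X$ and $\bn$ over the finite
tuples in $\MM(\varphi\wedge\delta)$. This map is computable.

For (W1), note that $\wit(\varphi)$ implies $\varphi$. Conversely, a model $\A$
of $\varphi$ satisfies some arrangement $\delta$ on $X$. By stable finiteness,
$\MM(\varphi\wedge\delta)$ contains a finite $\bn\leq|\A|$. The fresh variables
can therefore be given values that satisfy the disjunct for $\delta$ and $\bn$.

For (W2), let $\A$ be a model of $\psi=\wit(\varphi)\wedge\delta_V$, and let
$\delta,\bn$ index a disjunct true in $\A$. The finite set
$C_\s=\vars_\s(\psi)^\A$ has at least $\bn(\s)$ elements for each $\s\in S$.
Since $\A$ satisfies $\varphi\wedge\delta$, the tuple $\bn$ really is the size
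of a model of $\varphi\wedge\delta$. By smoothness, $\varphi\wedge\delta$ has a
model $\B$ with $|\s^\B|=|C_\s|$ for all $\s\in S$.

Both $\A$ and $\B$ satisfy $\delta$, so $x^\B\mapsto x^\A$, for
$x\in\vars_\s(\varphi)$, is a well-defined partial injection from $\s^\B$ to
$C_\s$. It extends to a bijection, as the two sets have the same finite size.
Renaming the elements of $\B$ accordingly, we may assume that $\s^\B=C_\s$ for
$\s\in S$ and that $\B$ agrees with $\A$ on $X$. Give the remaining $S$-sorted
variables of $\psi$ their values in $\A$ as well. They do not occur in
$\varphi$, so $\varphi$ stays true. The rest of $\psi$ is built from equalities
between $S$-sorted variables, so it holds in $\B$ because it holds in $\A$.
Thus $\B$ is a model of $\psi$, and $\s^\B=C_\s=\vars_\s(\psi)^\B$ for all
$\s\in S$. \qed
\end{proof}

Decidability is now a separate matter. The test below is the one found
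in~\cite{PTZ}.

\begin{proof}[of Theorem~\ref{thm:main}(b)]
We may assume that $\T$ is consistent, as otherwise no formula has a model. Fix
$\s\in S$, and let $m(\varphi)$ be the least $\s$-entry in $\MM(\varphi)$, or
$0$ if there is no finite $\s$-entry. If $\varphi$ has a model, then by stable
finiteness $m(\varphi)$ is the least value of $|\s^\A|$ among its models.

Given $\varphi$, compute $k=m(\varphi)$ and let $\psi=\varphi\vee D^\s_{k+1}$.
By stable infiniteness $\psi$ has a model, so $m(\psi)\leq k$ exactly when
$\psi$ has a model with at most $k$ elements of sort $\s$. Such a model must
satisfy $\varphi$. Conversely, if $\varphi$ has a model, then it has one with
exactly $k$ elements of sort $\s$, and this one satisfies $\psi$. Hence
$\varphi$ has a model if and only if $m(\psi)\leq k$. The claim about shiny
theories follows because smoothness implies stable infiniteness. \qed
\end{proof}

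\section{Loops separate strong politeness from shininess}\label{sec:loops}

\subsection{The theory}

Let $\Sigma_f$ have one sort $\s$ and one unary function symbol $f$. We regard
an interpretation as a directed graph with an edge from each element to its
image under $f$. A \emph{loop} is a cycle of length $1$, and $Z_n$ is the
structure consisting of a single cycle of length $n$.

Fix an undecidable set $U$ of primes, all at least $5$. One exists because
there are uncountably many sets of such primes. (The lower bound matters only
in Section~\ref{sec:unicorns}.) Let $\T_U$ be axiomatized by
\[
\forall x.\;\bigl(f^p(x)=x\rightarrow f(x)=x\bigr)\qquad(p\in U).
\]
Since $p$ is prime, this axiom says that there is no cycle of length $p$.

The next lemma lets us move a model to almost any domain. The new domain may
omit old elements and may contain new ones.

\begin{lemma}\label{lem:resize}
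In $\T_U$, let $\A$ be a model of $\psi$, and let $C$ be any non-empty set that
contains $t^\A$ for every term $t$ of $\psi$. Then $\psi$ has a model $\B$ with
domain $C$ in which all these terms keep their values.
\end{lemma}

\begin{proof}
For $c\in C$, define
\[
f^\B(c)=\begin{cases}
f^\A(c)&\text{if $c\in\s^\A$ and $f^\A(c)\in C$,}\\
c&\text{otherwise.}
\end{cases}
\]
Keep the values of the variables of $\psi$, and assign the others arbitrarily
in $C$. The second clause creates only loops, so every longer cycle of $\B$ is
a cycle of $\A$. Hence $\B$ belongs to $\T_U$. If $f(t)$ is a term of $\psi$,
then the first clause applies to $t^\A$. By induction, all terms of $\psi$ keep
their values, and so $\B$ satisfies $\psi$. \qed
\end{proof}

A large $C$ gives smoothness, and a small $C$ gives a strong witness.

\begin{lemma}\label{lem:polite}
$\T_U$ is strongly polite.
\end{lemma}

\begin{proof}
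For smoothness, apply Lemma~\ref{lem:resize} to a superset $C$ of $\s^\A$ of
the desired cardinality. For the witness, name every term, as in the usual
flattening:
\[
\wit(\varphi)\;=\;\varphi\wedge(w=w)\wedge
\bigwedge_{t\text{ a term of }\varphi}(w_t=t),
\]
where $w$ and the $w_t$ are distinct fresh variables. This map is computable
and satisfies (W1). If $\A$ is a model of $\psi=\wit(\varphi)\wedge\delta_V$,
then $C=\vars(\psi)^\A$ is non-empty and contains the value of every term of
$\psi$. Lemma~\ref{lem:resize} gives a model $\B$ of $\psi$ with
$\s^\B=C=\vars(\psi)^\B$, which is (W2). \qed
\end{proof}

The set $U$ played no role in the witness. It can, however, be recovered from
either satisfiability or minimal sizes.

\begin{lemma}\label{lem:hard}
$\T_U$ is undecidable and has no computable minimal model function.
\end{lemma}

\begin{proof}
Let $\chi_n$ be $f^n(x)=x\wedge f(x)\neq x$. It says that $x$ lies on a cycle
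whose length divides $n$ and is not $1$. Note that $Z_n$ satisfies the axioms
exactly when $n\notin U$. So, for a prime $p$, the formula $\chi_p$ has a model
if and only if $p\notin U$. The formula $\chi_{p^2}$ always has a model, and
the least size of one is $p$ if $p\notin U$ and $p^2$ if $p\in U$. Either
algorithm would therefore decide $U$. \qed
\end{proof}

Convexity comes from the classical product argument for Horn
theories~\cite{McKinsey}.

\begin{lemma}\label{lem:convex}
$\T_U$ is convex.
\end{lemma}

\begin{proof}
Let $\varphi$ be a conjunction of literals, and let $\A_i$ be a model of
$\varphi\wedge x_i\neq y_i$ for $1\leq i\leq n$. An equation holds in
$\A_1\times\dots\times\A_n$ exactly when it holds in every factor. The product
therefore satisfies $\varphi$ and every $x_i\neq y_i$. It also satisfies the
axioms, which are universally quantified implications between equations. So
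$\varphi$ does not entail $\bigvee_i x_i=y_i$. \qed
\end{proof}

Lemmas~\ref{lem:polite}--\ref{lem:convex} give part (c), and
Theorem~\ref{thm:main} is proved.

\begin{remark}
If an infinite signature is acceptable, the separation is shorter still. Take
one sort, nullary predicates $P_1,P_2,\dots$, and the axioms $\neg P_n$ for
$n\in U$. The domain of a model of $\varphi$ can be replaced by any non-empty
set containing the values of the variables of $\varphi$. So the theory is
smooth, and $\varphi\wedge w=w$, with $w$ fresh, is a strong witness. But $P_n$
has a model exactly when $n\notin U$, so the theory is undecidable and, by (b),
not shiny. This is a variant of the theory $\T\langle h\rangle$
of~\cite[Section~4.4]{PTZ}, without the axiom that forces a one-element domain.
\end{remark}

\subsection{Recovering the other unicorns}\label{sec:unicorns}

Beyond Theorem~\ref{thm:main}, eight Unicorn 2.0 theories are constructed
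in~\cite{PTZ}: stably infinite or not, convex or not, and with one sort or two.
The two extra axioms used there work for $\T_U$ as well. Up to equivalence,
they are
\begin{align*}
\alpha&:\quad\forall x.\;\bigl(f^6(x)=x\rightarrow
(f^2(x)=x\vee f^3(x)=x)\bigr),\\
\beta&:\quad\forall x,y,z.\;\bigl(f(x)=x\rightarrow y=z\bigr).
\end{align*}
The first forbids cycles of length $6$. The second allows a loop only in a
one-element structure.

\begin{theorem}\label{thm:eight}
Add any subset of $\{\alpha,\beta\}$ to the axioms of $\T_U$, and optionally
add a second sort to $\Sigma_f$. Each of the eight resulting theories is a
Unicorn 2.0 theory. It is convex exactly when $\alpha$ is absent, and stably
infinite exactly when $\beta$ is absent.
\end{theorem}

Only $\beta$ calls for a further construction, with a cycle of length $2$
standing in for the loops. The details are in Appendix~\ref{app:eight}.

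\section{Conclusion}\label{sec:conclusion}

We have reproved the main result of~\cite{PTZ} without using the equivalence
theorem of~\cite{CR2} or the smoothness theorem of~\cite{PTZB}. Both directions
reflect the same fact: a witness can be written without knowing whether its
input has a model. This is why (a) needs no decision procedure, and why the
witness of $\T_U$ can ignore $U$.

\begin{thebibliography}{99}

\bibitem{CR1}
Casal, F., Rasga, J.: Revisiting the equivalence of shininess and politeness.
In: LPAR 2013. Springer (2013)

\bibitem{CR2}
Casal, F., Rasga, J.: Many-sorted equivalence of shiny and strongly polite
theories. J. Autom. Reasoning \textbf{60}(2) (2018)

\bibitem{JB}
Jovanovi\'c, D., Barrett, C.: Polite theories revisited. In: LPAR 2010.
Springer (2010)

\bibitem{McKinsey}
McKinsey, J.C.C.: The decision problem for some classes of sentences without
quantifiers. J. Symbolic Logic \textbf{8} (1943)

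\bibitem{NO}
Nelson, G., Oppen, D.C.: Simplification by cooperating decision procedures.
ACM Trans. Program. Lang. Syst. \textbf{1}(2) (1979)

\bibitem{PTZ}
Przybocki, B., Toledo, G.V., Zohar, Y.: Shininess, strong politeness, and
unicorns. arXiv:2507.04445 (2025)

\bibitem{POPL}
Przybocki, B., Toledo, G.V., Zohar, Y.: Characterizing sets of theories that
can be disjointly combined. Proc. ACM Program. Lang. \textbf{10}(POPL),
Article 10 (2026). arXiv:2511.17374

\bibitem{PTZB}
Przybocki, B., Toledo, G.V., Zohar, Y., Barrett, C.: The nonexistence of
unicorns and many-sorted L\"owenheim--Skolem theorems. arXiv:2406.18912 (2024)

\bibitem{RRZ}
Ranise, S., Ringeissen, C., Zarba, C.G.: Combining data structures with
nonstably infinite theories using many-sorted logic. In: FroCoS 2005. Springer
(2005)

\bibitem{TinZar}
Tinelli, C., Zarba, C.G.: Combining nonstably infinite theories. J. Autom.
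Reasoning \textbf{34}(3) (2005)

\bibitem{TZ}
Toledo, G.V., Zohar, Y.: Combining combination properties: minimal models.
arXiv:2405.01478 (2024)

\bibitem{TZ2}
Toledo, G.V., Zohar, Y.: Two generalizations of shininess. arXiv:2610.04228
(2026)

\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:eight}}\label{app:eight}

\begin{proof}
We begin with the four one-sorted theories.

\emph{Strong witness.} If $\beta$ is absent, the proofs of
Lemmas~\ref{lem:resize} and~\ref{lem:polite} apply unchanged, since adding
loops creates no cycle of length $6$. These theories are thus strongly polite.

If $\beta$ is present, use the witness of Lemma~\ref{lem:polite} again. Let
$\A$ be a model of $\psi=\wit(\varphi)\wedge\delta_V$, and let
$C=\vars(\psi)^\A$. Call $c\in C$ an \emph{exit} if $f^\A(c)\notin C$. Keep the
values of the variables of $\psi$, and keep $f^\A$ on the elements of $C$ that
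are not exits. No exit is the value of a term $t$ for which $f(t)$ is a term of
$\psi$. So $\psi$ stays true however the exits are mapped into $C$, and only
the axioms need attention.

If $|C|=1$ we obtain $Z_1$, which satisfies all the axioms. If there are no
exits we obtain a substructure of $\A$, which inherits its universal axioms.
Otherwise $\A$ has no loops, by $\beta$. Choose an exit $a$ and send all other
exits to $a$. If some $b\in C\setminus\{a\}$ is now mapped to $a$, send $a$ to
$b$. If not, send $a$ to any other element of $C$. Every new edge starts or
ends at $a$, so a new cycle must pass through $a$. In the first case that cycle
has length $2$, and in the second there is none. The result has no loops, and
as $2\notin U\cup\{6\}$ it satisfies the axioms. This proves (W2).

\emph{Minimal models.} For a prime $p$, both $Z_p$ and $Z_{p^2}$ satisfy
$\alpha$ and $\beta$. So the proof of Lemma~\ref{lem:hard} applies unchanged.

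\emph{Stable infiniteness.} Without $\beta$ the theory is smooth. With $\beta$,
the formula $f(x)=x$ has a model, and all its models have one element.

\emph{Convexity.} Without $\alpha$ the proof of Lemma~\ref{lem:convex} applies,
since $\beta$ is also an implication between equations. With $\alpha$, the
formula $f^6(x)=x\wedge y=f^2(x)\wedge z=f^3(x)$ entails $x=y\vee x=z$. It
entails neither disjunct, as $Z_3$ and $Z_2$ respectively show.

\emph{The second sort.} Add $u=u$ to the witness, for a fresh variable $u$ of
the new sort. Equality is the only symbol on that sort. In a model of $\psi$,
its domain can therefore be replaced by any non-empty set containing the values
of the variables of $\psi$ of that sort. This extends (W2) to both sorts, and
likewise smoothness when $\beta$ is absent. The product argument and the
formulas used for the negative claims work as before, with each minimal size
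$k$ becoming $(k,1)$. \qed
\end{proof}

\end{document}
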